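# The worst-case cost of post-selection inference in an arbitrary model universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confidence intervals that remain valid after any variable selection are wider than conventional intervals by a factor governed by the PoSI constant. Berk, Brown, Buja, Zhang and Zhao bounded this constant in terms of the rank $d$ of the design and the number $N$ of coefficients in the candidate models. They showed that the bound is sharp for unstructured sets of vectors. For regression designs they obtained a lower bound of the same order when all subsets are searched. We treat every universe of candidate models. Among full-rank designs, the worst-case constant always lies between $\frac14\sqrt{2\log N}$ and $\sqrt{2\log N}$, up to an additive constant. In rank $d$ it has order $\sqrt{\min(d,\log N)}$ if no model has more than $d/2$ predictors. For every sufficiently sparse universe it is asymptotic to $\sqrt{d(1-N^{-2/d})}$, so that regression designs attain the unstructured bound. We also obtain the exact leading term for several classes of grouped and hierarchical universes.

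## 1. Introduction: What is gained by restricting the model search?

Berk et al. (2013) reduced inference after variable selection to simultaneous inference for all coefficients in all candidate models. The resulting critical value, the PoSI constant, depends on the design and on the *universe* of candidate models. To lower it they proposed restricting the universe in advance, for example by limiting model size or imposing a hierarchy.

A restriction could help in two ways. It reduces the number of coefficients. It also imposes structure: overlapping models share predictors, and this forces linear relations among their coefficient estimates. Counting captures only the first effect. One might hope that for a suitably structured universe the second effect is much larger.

We show that it is not, as far as guarantees over all designs are concerned. In the full-rank case, structure saves at most a factor of four for any universe. For broad classes of universes it saves nothing to first order.

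The closest earlier results are Theorems 6.2 and 6.3 of Berk et al. (2013). The first gives designs with constant $(0.6363+o(1))\sqrt p$ when all subsets of $p$ predictors are searched. The second is an upper bound based on cardinality, following Wyner (1967), which Zhang (2017) made uniform in the dimension. In both papers the cardinality bound is attained by independent random unit vectors, without regard to a design or a prescribed universe. Bachoc, Leeb and Pötscher (2019) obtain analogous bounds for predictors. Bachoc, Blanchard and Neuvial (2018) give upper and lower bounds for the universe of all models of size at most $s$ under restricted isometry conditions. General structural constraints are studied by Abramovich and Grinshtein (2013), for the different problem of minimax estimation.

Two ideas are borrowed. The random weighting in Lemma A.1 is a variant of the logistic bound of Barvinok and Samorodnitsky (2007); see also Hazan and Jaakkola (2012). The decreasing weights in Appendix A.5 come from sparse regression codes [Venkataramanan, Sarkar and Tatikonda (2014); see also Venkataramanan and Tatikonda (2017)]. In those codes the family of supports is chosen for convenience, whereas here it is prescribed.

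Section 2 sets up the problem. Section 3 introduces a measure of crowding in a universe and two designs adapted to it. Section 4 contains the main theorems, Section 5 gives examples, and Section 6 lists what remains open. The longer proofs are in the Appendix.

## 2. The PoSI problem for a prescribed universe

**2.1. Worst-case constants.** As in Section 6 of Berk et al. (2013), the errors are Gaussian with known variance, and we use canonical coordinates. A design is thus a $d\times p$ matrix $X$ of rank $d$, and the noise is $Z\sim\mathcal N(0,I_d)$. We call $d=p$ the classical case.

A universe $\mathcal M$ is a nonempty family of nonempty subsets of $[p]=\{1,\dots,p\}$, each of size at most $d$. We require $X_M$ to have full column rank for every $M\in\mathcal M$. Put

$$N=\sum_{M\in\mathcal M}|M|,\qquad \mathcal M_j=\{M\in\mathcal M: j\in M\}.$$

For $j\in M$, let $X_{j\cdot M}$ be the residual of the column $X_j$ after regression on the other columns in $M$. Let $\ell_{j\cdot M}=X_{j\cdot M}/\|X_{j\cdot M}\|$.

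Fix $\alpha\in(0,1)$. The PoSI constant is the $1-\alpha$ quantile of

$$\max_{M\in\mathcal M}\max_{j\in M}|\ell_{j\cdot M}^TZ|.$$

The PoSI1 constant for a primary predictor $j$ is the same quantile of $\max_{M\in\mathcal M_j}|\ell_{j\cdot M}^TZ|$, where $\mathcal M_j\neq\varnothing$. We write $K^*(\mathcal M,d)$ and $K_j^*(\mathcal M,d)$ for their suprema over designs, and omit $d$ in the classical case.

Throughout, $C$ denotes constants that may depend on $\alpha$ but not on $p$, $d$ or $\mathcal M$. Limits are taken along arbitrary sequences of universes.

**2.2. The cardinality bound.** Bonferroni's inequality gives

$$K^*(\mathcal M,d)\le\sqrt{2\log(2N/\alpha)},\tag{2.1}$$

and Scheffé's bound gives $K^*(\mathcal M,d)\le(1+o(1))\sqrt d$.

Theorem 6.3 of Berk et al. (2013) covers the range in between. For any set of at most $a_d$ unit vectors in $\mathbb R^d$, with $a_d^{1/d}\to a>1$, the quantile of $\max|\ell^TZ|$ is at most $(1+o(1))\sqrt{d(1-a^{-2})}$.

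Passing to subsequences on which $(\log N)/d$ converges in $[0,\infty]$, these three bounds give, as $d,N\to\infty$,

$$K^*(\mathcal M,d)\le(1+o(1))B(d,N),\qquad B(d,N)=\sqrt{d\,(1-N^{-2/d})}.\tag{2.2}$$

The bounds (2.1) and (2.2) also hold for $K_j^*$, with $|\mathcal M_j|$ in place of $N$. Note that $B(d,N)^2$ has order $\min(d,\log N)$.

**2.3. Gaussian tools.** We use three standard facts; see Boucheron, Lugosi and Massart (2013).

* If $F$ is 1-Lipschitz, each tail of $F(Z)-\mathbb EF(Z)$ beyond $t$ has probability at most $e^{-t^2/2}$. Hence each PoSI quantile is within $C$ of the corresponding expected maximum. Also, for $k$ such functions,
$$\mathbb E\max_{i\le k}\bigl(F_i(Z)-\mathbb EF_i(Z)\bigr)_+^2\le2\log k+2.\tag{2.3}$$
* The Sudakov–Fernique inequality: if the increments of one finite centered Gaussian process have variances at least as large as those of another, then its expected maximum is at least as large.
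* The expected maximum of $k$ independent standard normal variables lies between $\sqrt{2\log k}-C$ and $\sqrt{2\log k}$.

The expected maximum is continuous in the unit vectors involved. For lower bounds we may therefore use limits of designs. We may also use any $d\times p$ matrix on which the models actually used have full rank, since an arbitrarily small perturbation makes it admissible.

## 3. The structure of a universe

**3.1. Crowding.** For a nonempty family $\mathcal G$ of models and $\beta>0$, define

$$H(\mathcal G)=\log|\mathcal G|,\qquad \Lambda_\beta(\mathcal G)=\log\max_{M_0\in\mathcal G}\sum_{M\in\mathcal G}e^{-\beta|M\triangle M_0|}.$$

Then $0\le\Lambda_\beta\le H$. Roughly, $\Lambda_\beta$ is the log-cardinality of the largest cluster of similar models, and $H-\Lambda_\beta$ is what remains. We use a different design for each part.

In this section $d=p$, all models in $\mathcal G$ contain $j$, and

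$$W_j(\mathcal G)=\sup_X\ \mathbb E\max_{M\in\mathcal G}|\ell_{j\cdot M}^TZ|.$$

**3.2. A design for distant models.** Suppose $m-1$ independent Gaussian controls lie in $\mathbb R^m$. The adjusted predictor is then their common normal. Exchanging $k$ controls moves this normal to a uniformly random direction in a $(k+1)$-dimensional space, however large $m$ may be. A large overlap between two models therefore need not produce a large correlation.

**Proposition 3.1.** *Let $\beta>0$ and $q=\sqrt{1-e^{-4\beta}}$. There is a constant $C_\beta$, depending only on $\beta$, such that*

$$W_j(\mathcal G)\ge\sqrt{2(1-q)(H-\Lambda_\beta)}-C_\beta\sqrt{\log(H+2)}.$$

The proof is in Appendix A.1.

**3.3. A design for neighboring models.** Near a given model $M_0$ one can arrange that the adjusted predictor is essentially a weighted indicator of $M\triangle M_0$. Choosing the weights at random gives the complementary bound.

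**Proposition 3.2.** *Suppose that $(\beta,c)=(1/4,1/5)$, or that $\beta>2$ and $c=2-4/\beta$. Then*

$$W_j(\mathcal G)\ge\sqrt{c\,\Lambda_\beta}-C\sqrt{\log(H+2)}.$$

The proof is in Appendix A.2.

## 4. Worst-case constants

**4.1. Every universe.** The two propositions together account for all of $H$, which gives a bound with no assumption on the universe.

**Theorem 4.1.** *In the classical case, every universe satisfies*

$$\tfrac14\sqrt{2\log N}-C\ \le\ K^*(\mathcal M)\ \le\ \sqrt{2\log N}+C.$$

*The same inequalities hold for $K_j^*(\mathcal M)$, with $|\mathcal M_j|$ in place of $N$.*

The proof is in Appendix A.3. The PoSI1 statement extends the order of magnitude in Theorem 6.2 of Berk et al. (2013) from all subsets to all universes.

The factor $1/4$ cannot be replaced by 1. For all subsets, (2.2) limits it to $\sqrt{3/4}/\sqrt{2\log2}<0.736$.

**4.2. Rank-deficient designs.** Restricted universes are of particular interest when there are more predictors than observations.

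**Theorem 4.2.** *There is an absolute constant $c_0>0$ such that, whenever $2\max_{M\in\mathcal M}|M|\le d\le p$,*

$$K^*(\mathcal M,d)\ge c_0B(d,N)-C,\qquad K_j^*(\mathcal M,d)\ge c_0B(d,|\mathcal M_j|)-C.$$

The proof is in Appendix A.4.

Some restriction on model size is necessary. Take $d\ge2$ and the models $\{1,\dots,d-1,i\}$ for $d\le i\le p$. Every PoSI vector lies in one of the $d-1$ planes orthogonal to all but one of $X_1,\dots,X_{d-1}$. Hence $K^*(\mathcal M,d)\le\sqrt{2\log(d/\alpha)}$ for every $p$, although $B(d,N)\to\sqrt d$ as $p\to\infty$.

**4.3. Exact attainment in sparse universes.** If the average model is small, the unstructured bound is attained by regression designs, however the models are arranged.

**Theorem 4.3.** *Let $\bar s=N/|\mathcal M|$ be the average model size. If $\bar s=o(\min(d,\log|\mathcal M|))$, then*

$$K^*(\mathcal M,d)\sim\sqrt{d\,(1-N^{-2/d})}.$$

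*If $\mathcal M_j$ satisfies the same condition, then $K_j^*(\mathcal M,d)\sim B(d,|\mathcal M_j|)$.*

The proof is in Appendix A.5. In particular, suppose $|\mathcal M|^{1/d}\to a\in(1,\infty)$ and the models have size $o(d)$. Then $K^*(\mathcal M,d)/\sqrt d\to\sqrt{1-a^{-2}}$. This is the limit in Theorem 6.3 of Berk et al. (2013), now with the supremum restricted to PoSI vectors of the prescribed universe.

**4.4. Exact attainment without sparsity.** Call a sequence of families with $H\to\infty$

* *dispersed* if $\Lambda_\beta/H\to0$ for every fixed $\beta>0$;
* *concentrated* if $\Lambda_\beta/H\to1$ for every fixed $\beta>0$.

**Theorem 4.4.** *Consider the classical case.*

1. *If $\mathcal M_j$ is dispersed or concentrated, then $K_j^*(\mathcal M)\sim\sqrt{2\log|\mathcal M_j|}$.*
2. *If $\mathcal M$ is dispersed or concentrated and $\log p=o(\log|\mathcal M|)$, then $K^*(\mathcal M)\sim\sqrt{2\log N}$.*

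*Proof.* The upper bounds are (2.1). For part 1, apply Proposition 3.1 and then let $\beta\downarrow0$, or apply Proposition 3.2 and then let $\beta\uparrow\infty$.

For part 2, note that $\log N\sim\log|\mathcal M|$, and fix $\beta$. If $\mathcal M$ is dispersed, choose $j$ with $|\mathcal M_j|\ge|\mathcal M|/p$. Since $\Lambda_\beta(\mathcal M_j)\le\Lambda_\beta(\mathcal M)$, we may argue as in part 1.

If $\mathcal M$ is concentrated, let $M_0$ attain $\Lambda_{2\beta}(\mathcal M)$. For some $j$, the models in $\mathcal M_j$ contribute at least a fraction $1/p$ of the defining sum. Let $M_1\in\mathcal M_j$ be closest to $M_0$. Then $|M\triangle M_1|\le2|M\triangle M_0|$ for $M\in\mathcal M_j$, so

$$\Lambda_\beta(\mathcal M_j)\ge\Lambda_{2\beta}(\mathcal M)-\log p.$$

Proposition 3.2 completes the proof. ∎

## 5. Illustrative examples

In these examples $d=p$, and predictor 1 belongs to every model. The universe specifies only which columns may enter together; the columns themselves are unrestricted.

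**5.1. Example 1: Groups and degrees of additive terms.** Suppose there are $k$ terms. Each enters at one of $L\ge2$ nested levels, using $0,g,\dots,(L-1)g$ columns. The case $L=2$ is selection among groups of size $g$. The case $g=1$ is the choice of a degree for each term. As $k\to\infty$,

$$K_1^*(\mathcal M)\sim\sqrt{2k\log L}\quad\text{if and only if}\quad gL\to\infty.$$

Indeed, $H=k\log L$. Summing a geometric series for each term gives $\Lambda_\beta\le k\log\coth(\beta g/2)$. The universe is therefore dispersed when $gL\to\infty$.

Otherwise $g$ and $L$ are constant along a subsequence. There $H/p\to\log a>0$ for some $a$, and (2.2) gives a strictly smaller constant because $1-a^{-2}<2\log a$.

**5.2. Example 2: Heredity constraints.** Let the controls be partially ordered, and allow a control to enter only together with all its predecessors. Let $w$ be the largest number of pairwise incomparable controls.

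By Dilworth's theorem the controls split into $w$ chains, and each model meets each chain in an initial segment. Hence $\Lambda_\beta\le w\log\coth(\beta/2)$. It follows that $K_1^*(\mathcal M)\sim\sqrt{2\log|\mathcal M|}$ whenever $1\le w=o(\log|\mathcal M|)$.

**5.3. Example 3: Deleting a few predictors.** Suppose every model omits at most $r$ of the $p$ predictors, under arbitrary further constraints. Then $\Lambda_\beta\ge H-2\beta r$. If $1\le r=o(\log|\mathcal M|)$, the universe is concentrated, and again $K_1^*(\mathcal M)\sim\sqrt{2\log|\mathcal M|}$.

## 6. Summary and discussion

We determined the order of the worst-case PoSI constant for every model universe in the classical case, and in every rank that is at least twice the largest model size. For sparse, dispersed and concentrated universes we determined the leading term as well. For these universes, improving on the cardinality bound to first order requires information about the design.

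The results fall short of a first-order formula for all universes.

* For all subsets, the leading constant is not determined here. The general bound of Theorem 4.1 is numerically weaker in that case than Theorem 6.2 of Berk et al. (2013).
* The best universal factor in Theorem 4.1 lies between $1/4$ and $0.736$. We do not know its value.
* Theorems 4.3 and 4.4 give sufficient conditions for attainment. We have no necessary and sufficient condition for general universes.
* The designs in Proposition 3.1 are highly collinear. A given well-conditioned design may have a much smaller constant.

## Appendix: Proofs

### A.1. Proof of Proposition 3.1

By enlarging $C_\beta$ we may assume that $H$ is large. Put $\delta=1/H$ and $n=\lceil12H^2(H+3)\rceil$. Choose a residue class modulo $n$ that contains the sizes of at least $|\mathcal G|/n$ models. Let $\mathcal G_0$ consist of these models.

*The design.* Let $G$ be a $p\times p$ matrix with independent standard normal entries. Cut its rows into consecutive blocks, with a cut after every index in the chosen residue class. Multiply the rows in the $b$th block by $\varepsilon^b$, and call the result $X=DG$, where $D$ is diagonal.

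Let $M\in\mathcal G_0$ have size $m$. Let $\nu_M\in\mathbb R^m$ be a unit vector orthogonal to the columns of $G_{[m],M\setminus j}$, with an independent random sign. Let $P_m$ be the coordinate projection onto the block of rows ending at $m$. We claim that almost surely, as $\varepsilon\downarrow0$ and up to sign,

$$\ell_{j\cdot M}\longrightarrow u_M:=\frac{P_m\nu_M}{\|P_m\nu_M\|},\tag{A.1}$$

where $u_M$ is padded with zeros to lie in $\mathbb R^p$.

To see this, let $D_m$ be the leading $m\times m$ block of $D$. Write

$$X_M=\begin{pmatrix}I_m\\ E\end{pmatrix}D_mG_{[m],M}.$$

Here $E=O(\varepsilon)$, because there is a cut after row $m$. Thus $\ell_{j\cdot M}=(v,Ev)$ for some $v\in\mathbb R^m$. Orthogonality to the controls says that $D_m(I+E^TE)v$ is proportional to $\nu_M$. Hence $v$ is proportional to $(I+E^TE)^{-1}D_m^{-1}\nu_M$, which proves (A.1).

*Correlations.* If $M$ and $M'$ have different sizes, then $u_M\perp u_{M'}$. Suppose they have the same size $m$, and $|M\triangle M'|=2k>0$.

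Condition on their $m-1-k$ common controls. Then $\nu_M$ and $\nu_{M'}$ are independent and uniform on the unit sphere of a $(k+1)$-dimensional space. Their squared inner product is $\mathrm{Beta}(1/2,k/2)$, which is stochastically smaller than $\mathrm{Beta}(1,k/2)$. Therefore

$$\mathbb P(|\nu_M^T\nu_{M'}|>q)\le(1-q^2)^{k/2}=e^{-\beta|M\triangle M'|}.\tag{A.2}$$

If $m\le n$, then $P_m$ is the identity. Otherwise it has rank $n$. In that case Lemma 2.2 of Dasgupta and Gupta (2003) gives, for a uniform unit vector $v\in\mathbb R^m$,

$$\mathbb P\bigl(\bigl|\tfrac mn\|P_mv\|^2-1\bigr|>\delta\bigr)\le2e^{-n\delta^2/12}\le2e^{-H-3}.$$

By rotation invariance this applies to $\nu_M$, to $\nu_{M'}$, and to their normalized sum and difference. Polarization then shows that, outside an event of probability at most $e^{-H}$,

$$|u_M^Tu_{M'}|\le\frac{|\nu_M^T\nu_{M'}|+\delta}{1-\delta}.\tag{A.3}$$

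*A separated subfamily.* Put $q'=(q+\delta)/(1-\delta)$, which is less than 1 for large $H$. Join two distinct models of $\mathcal G_0$ if $|u_M^Tu_{M'}|>q'$. By (A.2) and (A.3), the expected degree of each model, plus one, is at most $e^{\Lambda_\beta}+1\le2e^{\Lambda_\beta}$.

Fix $G$ for which the average degree plus one satisfies this bound. By Turán's theorem there is an independent set of size

$$L\ge e^{H-\Lambda_\beta}/(2n).$$

On this set, the increments of $u_M^TZ$ have variance at least $2(1-q')$. The Sudakov–Fernique inequality gives

$$W_j(\mathcal G)\ge\sqrt{1-q'}\,\bigl(\sqrt{2\log L}-C\bigr).$$

Since $q'=q+O(1/H)$ and $\log n=O(\log H)$, the proposition follows. ∎

### A.2. Proof of Proposition 3.2

**Lemma A.1.** *Let $\xi_1,\xi_2,\dots$ be independent copies of an integrable variable $\xi$ such that*

$$\mathbb E(\xi+t)_+\ge c\log(1+e^{t/c-\beta})\qquad\text{for all }t\in\mathbb R.\tag{A.4}$$

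*Then every nonempty family $\mathcal S$ of subsets of a finite set of indices satisfies*

$$\mathbb E\max_{S\in\mathcal S}\sum_{i\in S}\xi_i\ge c\log\sum_{S\in\mathcal S}e^{-\beta|S|}.$$

*Proof.* We use induction on the number of indices; the case of no indices is trivial. Split $\mathcal S$ according to whether a set contains the last index, and delete that index. Let $R_0,R_1$ be the maxima for the two resulting families. Let $T_0,T_1$ be their sums of $e^{-\beta|S|}$.

If both families are nonempty, Jensen's inequality, the induction hypothesis and (A.4) give

$$\mathbb E\max(R_0,R_1+\xi)\ge\mathbb E\max(c\log T_0,\ c\log T_1+\xi)\ge c\log(T_0+e^{-\beta}T_1).$$

The case $T_1=0$ is immediate. If $T_0=0$, use $\mathbb E\xi\ge-c\beta$, which follows from (A.4) as $t\to\infty$. ∎

*The weights.* Let $0<a<2$, and define $b$ by $1/a-1/b=1/2$. Let $x>0$ be such that $x^2$ is exponential with mean $b-a$. For an independent standard normal variable $g$, put $\xi=2xg-x^2$. For $\lambda$ near zero,

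$$\mathbb Ee^{\lambda\xi}=\frac1{1-(b-a)(2\lambda^2-\lambda)}=\frac1{(1-a\lambda)(1+b\lambda)}.$$

So $\xi$ has the law of $aE_1-bE_2$, where $E_1,E_2$ are independent standard exponential variables. We verify (A.4) in the two cases of the proposition.

For $(\beta,c)=(1/4,1/5)$, take $a=2/7$ and $b=1/3$. A convex function of $\lambda(E_2-1)$ has expectation nondecreasing in $\lambda\ge0$. Hence, with $u=t-1/21$,

$$\mathbb E(\xi+t)_+\ge\mathbb E\bigl(a(E_1-E_2)+u\bigr)_+=u_++\tfrac17e^{-7|u|/2}.$$

For $0<z\le1$, convexity gives $(1+z)\log(1+z)\le(2\log2)z<z/0.7$. Thus $z^{-0.7}\log(1+z)$ is increasing on $(0,1]$, and it is at most $\log2<5/7$. Taking $z=e^{-5|u|}$, we obtain

$$\mathbb E(\xi+t)_+\ge u_++\tfrac15\log(1+e^{-5|u|})=\tfrac15\log(1+e^{5u}).$$

This implies (A.4), because $5/21<1/4$.

For $\beta>2$, take $a=c=2-4/\beta$, so that $b/a=\beta/2$. For $t\le b$,

$$\mathbb E(\xi+t)_+\ge\frac a{1+\beta/2}\,e^{\min(t,0)/a}\ge ae^{t/a-\beta}\ge a\log(1+e^{t/a-\beta}).$$

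For $t\ge b$,

$$\mathbb E(\xi+t)_+\ge t+a-b\ge a\log(1+e^{(t-b)/a})\ge a\log(1+e^{t/a-\beta}).$$

So (A.4) holds in this case too.

*Choice of the weights.* We may assume $H\ge1$. Let $M_0$ attain $\Lambda_\beta$, and write $x_S=\sum_{i\in S}x_ie_i$. No set $M\triangle M_0$ contains $j$. Apply Lemma A.1 with $\xi_i=2x_iZ_i-x_i^2$. It shows that there are fixed positive weights for which

$$\mathbb E\max_{M\in\mathcal G}\bigl(2x_{M\triangle M_0}^TZ-\|x_{M\triangle M_0}\|^2\bigr)\ge c\Lambda_\beta.\tag{A.5}$$

Let $\mathcal G_1$ consist of the models with $\|x_{M\triangle M_0}\|^2\le16H$; it contains $M_0$. Since $\mathbb E(2tg-t^2)_+\le te^{-t^2/8}$ for $t>0$, the other models contribute at most $e^H\cdot4\sqrt H\,e^{-2H}<2$ to (A.5).

Put $y_M=x_{M\triangle M_0}-e_j$ and

$$Q=\max_{M\in\mathcal G_1}\frac{|y_M^TZ|}{\|y_M\|}.$$

For $M\in\mathcal G_1$, the expression in parentheses in (A.5) equals $2y_M^TZ-\|y_M\|^2+2Z_j+1$. This is at most $Q^2+|2Z_j+1|$. Hence

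$$c\Lambda_\beta\le\mathbb EQ^2+5.\tag{A.6}$$

*The design.* For $\theta>0$, define a nonsingular design by

$$X_i=e_i\quad(i\in M_0\setminus j),\qquad X_i=e_i+x_ie_j\quad(i\notin M_0),\qquad X_j=x_{M_0\setminus j}-\theta e_j.$$

Split $y_M$ into the orthogonal parts $y'=x_{M_0\setminus M}$ and $y''=x_{M\setminus M_0}-e_j$. Both are orthogonal to the controls in $M$.

The controls in $M\cap M_0$ remove the corresponding coordinates of $X_j$. In the span of $e_j$ and $\{e_i:i\in M\setminus M_0\}$, the orthogonal complement of the remaining controls is spanned by $y''$. Therefore

$$X_{j\cdot M}=y'+\frac\theta{\|y''\|^2}\,y''.$$

On $\mathcal G_1$ we have $1\le\|y''\|^2\le16H+1$. Round $\|y''\|^2$ up to a multiple $\theta$ of $1/H$. This splits $\mathcal G_1$ into at most $18H^2$ classes.

Within a class, the design with that value of $\theta$ satisfies

$$\bigl\|\ell_{j\cdot M}-y_M/\|y_M\|\bigr\|\le2/H.$$

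The expected maximum of $|y_M^TZ|/\|y_M\|$ over the class is thus at most

$$W_j(\mathcal G)+\frac2H\sqrt{2\log(2|\mathcal G|)}\le W_j(\mathcal G)+4.$$

By (2.3),

$$(\mathbb EQ^2)^{1/2}\le W_j(\mathcal G)+4+\sqrt{2\log(18H^2)+2}.$$

Together with (A.6), this proves the proposition. ∎

### A.3. Proof of Theorem 4.1

The upper bounds follow from (2.1). For the lower bounds, let $\mathcal P$ be any nonempty set of pairs $(j,M)$ with $j\in M$. Put $h=\log|\mathcal P|$ and

$$W=\sup_X\mathbb E\max_{(j,M)\in\mathcal P}|\ell_{j\cdot M}^TZ|,$$

the supremum being over nonsingular $p\times p$ designs. It suffices to prove

$$W\ge\tfrac14\sqrt{2h}-C.\tag{A.7}$$

Let $J$ be the number of distinct indices $j$ that occur in $\mathcal P$. The design $X=I$ gives $W\ge\sqrt{2\log J}-C$.

Some index $j$ is paired with a family $\mathcal G$ for which $H\ge h-\log J$. Apply Propositions 3.1 and 3.2 to this family with $\beta=1/4$. Then $q=\sqrt{1-e^{-1}}$, and $1/(2(1-q))<2.44$. With $\eta=C\sqrt{\log(h+2)}$,

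$$h\le\log J+(H-\Lambda_{1/4})+\Lambda_{1/4}\le(0.5+2.44+5)(W+\eta)^2.$$

Since $7.94<8$ and $\eta=o(\sqrt h)$, this proves (A.7). ∎

### A.4. Proof of Theorem 4.2

Let $\varepsilon>0$ be a small absolute constant. From the pairs $(j,M)$ in question, retain a set $\mathcal P$ that is as large as possible subject to $h=\log|\mathcal P|\le\varepsilon d$. It suffices to prove a lower bound $\sqrt h/16-C$. We may assume $h\ge1$, so that $d\ge1/\varepsilon$.

By (A.7) and (2.3), there is a nonsingular design $X$ whose vectors $\ell_a$, $a\in\mathcal P$, satisfy

$$\mathbb E\max_a\ell_a^TZ\ge\tfrac14\sqrt{2h}-C.$$

Let $\Pi$ be a $d\times p$ matrix with independent standard normal entries. Let $\ell_a'$ be the corresponding vectors for the design $\Pi X$.

For $a=(j,M)$, let $V_a$ be the span of the controls $X_i$, $i\in M\setminus j$. Then $\ell'_a$ is the normalized projection of $\Pi\ell_a$ onto $(\Pi V_a)^\perp$. Consequently:

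* $\chi_a=\ell_a'^T\Pi\ell_a$ is a chi variable with $d-|M|+1>d/2$ degrees of freedom;
* $\ell_a'^T\Pi v=0$ for $v\in V_a$;
* $\ell_a'^T\Pi w\sim\mathcal N(0,\|w\|^2)$ for each fixed $w$ orthogonal to $V_a$ and $\ell_a$.

Suppose $\delta=\|\ell_a-\ell_b\|>0$, and let $e=(\ell_a-\ell_b)/\delta$. Since $e^T\ell_a=-e^T\ell_b=\delta/2$,

$$(\ell'_a-\ell'_b)^T\Pi e=\tfrac\delta2(\chi_a+\chi_b)+\zeta_{ab}+\zeta_{ba},\tag{A.8}$$

where each $\zeta$ is centered normal with variance at most 1.

With positive probability, simultaneously for all such $a,b$,

$$\chi_a\ge\tfrac23\sqrt d,\qquad \|\Pi e\|\le\tfrac43\sqrt d,\qquad |\zeta_{ab}|\le3\sqrt h.$$

Indeed, each inequality of the first two kinds fails with probability at most $e^{-c'd}$, for an absolute $c'>0$, and there are at most $2e^{2\varepsilon d}$ of them. Those of the last kind fail with total probability at most $2e^{2h-9h/2}<1/5$.

Fix such a $\Pi$. By (A.8), $\delta\le2\|\ell'_a-\ell'_b\|+9\sqrt\varepsilon$, and so

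$$\|\ell_a-\ell_b\|^2\le8\|\ell'_a-\ell'_b\|^2+162\,\varepsilon.$$

Compare $\ell_a^TZ$ with $\sqrt8\,\ell_a'^TZ'+9\sqrt\varepsilon\,g_a$, where $Z'\sim\mathcal N(0,I_d)$ and the $g_a$ are independent standard normal variables. The Sudakov–Fernique inequality gives

$$\sqrt8\ \mathbb E\max_a\ell_a'^TZ'\ge\bigl(\tfrac14-9\sqrt\varepsilon\bigr)\sqrt{2h}-C.$$

Choosing $9\sqrt\varepsilon\le1/8$ completes the proof. ∎

### A.5. Proof of Theorem 4.3

The hypothesis implies $d\to\infty$ and $\log N\sim\log|\mathcal M|\to\infty$. The upper bounds are (2.2).

For the lower bounds we construct a random design and a coupling under which the noise is aligned with one of its PoSI vectors. We then show that the coupling is close enough to independence for Gaussian concentration to apply.

*Reduction.* Discard the models of size greater than $2\bar s$; at least half remain. Form a set $J$ by including each predictor independently with probability $1/(4\bar s)$. Each remaining model meets $J$ in exactly one element with probability at least $1/(8\bar s)$.

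Hence, for some $J$, there is a family $\mathcal G$ of at least $|\mathcal M|/(16\bar s)$ models, each of size at most $2\bar s$ and each meeting $J$ exactly once. For the PoSI1 statement, start from $\mathcal M_j$ and take $J=\{j\}$.

Fix $L>0$. If $|\mathcal G|>e^{Ld}$, retain only $\lfloor e^{Ld}\rfloor$ models. Put

$$h=\log|\mathcal G|,\qquad \tau^2=d(1-e^{-2h/d}).$$

Then $\bar s=o(h)$, $h\le Ld$ and $\tau^2\asymp h$. Since $L$ is arbitrary, it suffices to prove a lower bound $(1-o(1))\tau$.

*The design.* Let $g_0,\dots,g_p$ be independent $\mathcal N(0,I_d)$ vectors. Let $v_1,\dots,v_p$ be independent of these and of each other, with

$$\mathbb P(v_i=v)=\frac1{(v+1)(v+2)},\qquad v=0,1,2,\dots.$$

For an integer $\theta\ge1$, define

$$X_i^\theta=g_i+\sqrt{v_i}\,g_0\quad(i\notin J),\qquad X_j^\theta=\sqrt{v_j}\,g_j-\theta g_0\quad(j\in J).$$

Almost surely, all models in $\mathcal G$ have full rank. Write $\omega_i=(v_i,g_i)$, and let $\mu$ be its law. Let $\mathbb P_0$ be the joint law of $(g_0,\omega_1,\dots,\omega_p,Z)$ when $Z$ is independent of the rest.

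*The coupling.* Define a second law $\mathbb P_1$ as follows. Draw $M$ uniformly from $\mathcal G$, and put

$$\pi_i=\mathbb P\bigl(i\in M\mid M\cap[i-1]\bigr),\qquad u_i=\log(1/\pi_i)\quad(i\in M).$$

Start with $D_0=1$. For $i\notin M$, draw $v_i$ as before and set $D_i=D_{i-1}$. For $i\in M$, set

$$v_i=\lfloor dD_{i-1}(1-e^{-2u_i/d})\rfloor,\qquad D_i=D_{i-1}-v_i/d.$$

Then, for $i\in M$,

$$v_i\le2u_i,\qquad D_{i-1}e^{-2u_i/d}\le D_i\le D_{i-1}e^{-2u_i/d}+1/d.\tag{A.9}$$

Draw $g_0,\dots,g_p$ and $Z'$ independently from $\mathcal N(0,I_d)$, and let

$$Z=\sum_{i\in M}\sqrt{v_i/d}\;g_i+\sqrt{D_p}\,Z'.$$

Given $M$, the vector $Z$ is $\mathcal N(0,I_d)$.

*Under $\mathbb P_1$ the statistic is large.* Let $U=\sum_{i\in M}u_i$ and $V=\sum_{i\in M}v_i=d(1-D_p)$. Since $M$ is uniform,

$$h=U+\sum_{i\notin M}\log\frac1{1-\pi_i}.$$

Thus $U\le h$. From $(1-\pi)\log(1/(1-\pi))\le\pi$ we also get $\mathbb E_1(h-U)\le\mathbb E_1|M|\le2\bar s$.

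By (A.9), $D_p\le e^{-2U/d}+|M|/d$. Hence

$$V\ge\tau^2-2(h-U)-|M|=(1-o_P(1))\tau^2.\tag{A.10}$$

Let $\{j\}=M\cap J$ and $\theta=1+\sum_{i\in M\setminus j}v_i\le1+2h$. Define

$$G=\frac1{\sqrt{V+1}}\Bigl(\sum_{i\in M}\sqrt{v_i}\,g_i-g_0\Bigr).$$

Given $M$, the vector $G$ is standard normal. It is uncorrelated with, and hence independent of, the controls $X_i^\theta$, $i\in M\setminus j$. Moreover,

$$X_j^\theta=\sqrt{V+1}\,G-\sum_{i\in M\setminus j}\sqrt{v_i}\,X_i^\theta.$$

So $\ell=\ell_{j\cdot M}$ is the normalized residual of $G$ on these controls, and $\ell^TG$ is a chi variable with $d-|M|+1$ degrees of freedom.

We have $Z=\sqrt{(V+1)/d}\;G+g_0/\sqrt d+\sqrt{D_p}\,Z'$, and $Z'$ is independent of $\ell$. With (A.10) this gives

$$\ell^TZ\ge(1-o_P(1))\sqrt{V+1}-O_P(1)\ge(1-o_P(1))\tau.$$

Fix $\varepsilon>0$. Let $A$ be the event that, for some integer $1\le\theta\le1+2h$, the design $X^\theta$ satisfies

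$$\max_{M'\in\mathcal G,\ j\in M'\cap J}|\ell_{j\cdot M'}^TZ|\ge(1-\varepsilon)\tau.\tag{A.11}$$

We have shown that $\mathbb P_1(A)\to1$.

*The relative entropy is small.* We claim that

$$\mathrm{KL}(\mathbb P_1\|\mathbb P_0)=o(h),\tag{A.12}$$

where both are laws of $(g_0,\omega_1,\dots,\omega_p,Z)$. The vector $g_0$ is independent of everything else under both laws and can be ignored. The law of $Z$ is the same under both.

Put

$$R_i=Z-\sum_{l\in M,\ l\le i}\sqrt{v_l/d}\;g_l.$$

Given $M$, this vector is $\mathcal N(0,D_iI_d)$ and is independent of $\omega_1,\dots,\omega_i$. So the conditional law of $(Z,\omega_1,\dots,\omega_{i-1})$ depends on $M$ only through $M\cap[i-1]$.

Let $\mathcal A_i$ be generated by $Z$, $\omega_1,\dots,\omega_{i-1}$ and $M\cap[i-1]$. It follows that $\mathbb P_1(i\in M\mid\mathcal A_i)=\pi_i$.

Given $\mathcal A_i$ and $i\notin M$, the law of $\omega_i$ is $\mu$. Given $\mathcal A_i$ and $i\in M$, it has a density $L_i$ with respect to $\mu$. By Bayes' formula, at the realized value,

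$$\log L_i=\log\bigl((v_i+1)(v_i+2)\bigr)+\frac d2\log\frac{D_{i-1}}{D_i}+Y_i,$$

where

$$Y_i=\frac12\Bigl(\frac{\|R_{i-1}\|^2}{D_{i-1}}-\frac{\|R_i\|^2}{D_i}\Bigr).$$

Corresponding coordinates of $R_{i-1}$ and $R_i$ have squared correlation $D_i/D_{i-1}$. Therefore $\mathbb E_1(Y_i^2\mid M)=d(1-D_i/D_{i-1})\le2u_i$. By (A.9), for $i\in M$,

$$\mathbb E_1\bigl[\log(1+\pi_iL_i)\mid M\bigr]\le\log2+2\log(2u_i+2)+\sqrt{2u_i}\le C(1+\sqrt{u_i}).\tag{A.13}$$

For any probability density $f$ with respect to $\mu$, Jensen's inequality gives $\int\log(1-\pi+\pi f)\,d\mu\le0$. Hence

$$\mathrm{KL}\bigl((1-\pi+\pi f)\mu\,\|\,\mu\bigr)\le\pi\int f\log(1+\pi f)\,d\mu.$$

Apply the chain rule, revealing $Z,\omega_1,\dots,\omega_p$ in that order. By convexity, conditioning also on $M\cap[i-1]$ can only increase the $i$th term. Using (A.13) and the Cauchy–Schwarz inequality,

$$\mathrm{KL}(\mathbb P_1\|\mathbb P_0)\le\mathbb E_1\sum_{i\in M}\log(1+\pi_iL_i)\le C\bigl(\bar s+\sqrt{\bar sh}\bigr)=o(h).$$

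This proves (A.12).

*Conclusion.* The data-processing inequality, applied to the indicator of $A$, gives

$$\mathbb P_0(A)\ge\exp\Bigl(-\frac{\mathrm{KL}(\mathbb P_1\|\mathbb P_0)+\log2}{\mathbb P_1(A)}\Bigr)=e^{-o(h)}.$$

There are at most $1+2h$ values of $\theta$. Hence there is one fixed design for which (A.11) holds with probability at least $e^{-o(h)}$ over $Z$.

By Gaussian concentration, the expected maximum for this design is at least $(1-\varepsilon)\tau-o(\sqrt h)$. Since $\tau^2\asymp h$ and $\varepsilon$ is arbitrary, the theorem follows. ∎
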